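# Pair Freezing and High-Harmonic Triplet Superfluidity from Spin-Nematic Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact results at both ends of the phase diagram of the attractive Hubbard model with spin-dependent anisotropic hopping. We prove that its strong-coupling limit is not a Cooper-pair Bose metal at any fixed anisotropy, for any filling $2/3<n<4/3$. At extreme anisotropy a finite fraction of the pairs freezes, and local density fluctuations acquire an elastic weight of at least $1-3|n-1|$. At smaller anisotropy the limiting pair correlations are nonnegative. At weak coupling we diagonalize the triplet pairing kernel in closed form in the limit of extreme anisotropy. The phase known as $p_2$ comprises at least five states with different nodal structures. At $n=1.2$ the $p$-wave harmonic is repulsive and the gap is $\sin 5k_x$.

---

A mismatch between the Fermi surfaces (FS) of two spin species frustrates singlet pairing. Feiguin and Fisher proposed that anisotropic hopping, rotated by $90^\circ$ between the species, produces a Cooper-pair Bose metal: a uniform fluid of uncondensed pairs with oscillating pair correlations [1]. Their argument starts at strong coupling, where pairs hop with amplitude $J$ and undergo ring exchange with amplitude $K$. Variational studies of such bosons favor a Bose metal for $K/J\gtrsim2$ and about $0.4$ to $0.6$ bosons per site [1,2], which corresponds to $0.8\lesssim n\lesssim1.2$.

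Gukelberger *et al.* [3] studied $n=1.2$ by diagrammatic Monte Carlo and found a density wave and two triplet superfluids instead. They could not determine the phase once the attraction exceeded the bandwidth. Later simulations established checkerboard order at half filling [4], while constrained-path Monte Carlo studies report a Bose metal away from half filling [5–7].

In this Letter we prove two statements that exclude the Bose metal in the strong-coupling limit, at every fixed anisotropy and over the whole proposed range of fillings. Both concern ground states of the fermionic Hamiltonian and are uniform in system size. We also solve the weak-coupling pairing problem at strong anisotropy, which Ref. [3] treated numerically.

The Hamiltonian is

$$
H=-\sum_{i,\sigma,\nu=\hat x,\hat y}t_{\nu\sigma}\left(c^\dagger_{i\sigma}c_{i+\nu,\sigma}+\text{h.c.}\right)+U\sum_i n_{i\uparrow}n_{i\downarrow}-\mu N, \tag{1}
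$$

with $U<0$, $t_{x\downarrow}=t_{y\uparrow}=t$, $t_{y\downarrow}=t_{x\uparrow}=\delta t$ and $0\le\delta\le1$. The anisotropy parameter of Ref. [3] is $\alpha=1-\delta$.

We use an $L\times L$ torus with even $L\ge20$. A ground state is any translation-invariant density matrix supported on the lowest eigenspace of $H$, and $n=\langle N\rangle/L^2$. Every filling occurs for some $\mu$ and some such state. Particle-hole symmetry relates $n$ to $2-n$, so derivations assume $n\le1$.

We begin with $U\to0$ at fixed $0<\delta<1$ and $n\ne1$. The leading instability is then equal-spin pairing, mediated by the Lindhard function $\chi$ of the other species [3]. As usual [8], $\ln(t/T_c)\simeq1/\lambda$, where $\lambda$ is the largest odd-parity eigenvalue of

$$
\lambda\,\Delta(\mathbf k)=U^2\oint_{FS_\uparrow}\frac{dk'}{(2\pi)^2v_{\mathbf k'}}\,\chi(\mathbf k-\mathbf k')\,\Delta(\mathbf k'). \tag{2}
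$$

As $\delta\to0$, the $\uparrow$ FS becomes the two lines $k_y=\pm k_F$, with $k_F=\pi n/2$, and $\chi$ depends only on $q_x$. Gaps with opposite signs on the two lines have $\lambda=0$. The remaining odd eigenfunctions are $\sin mk_x$, $m\ge1$, and the Appendix shows that

$$
\lambda_m=\frac{U^2g_m}{2\pi^2t^2\sin k_F},\qquad g_m=\frac\pi4-\sum_{j=1}^m\frac{\sin(2j-1)k_F}{2j-1}. \tag{3}
$$

Maximizing over all $m$ gives:

| $n$ or $2-n$ | 1.1 | 1.2 | 4/3 | 3/2 | 5/3 |
|---|---|---|---|---|---|
| leading $m$ | 2 | 5 | 3 | 4 | 1 |
| $g_m$ | 0.0947 | 0.0520 | 0.0926 | 0.0850 | 0.2854 |

All five states have the $B_{2u}$ symmetry of the $p_2$ phase of Ref. [3]. They differ in that they bind fermions $m$ chains apart, and the gap changes sign $2m$ times on each FS sheet. These sign changes persist at small $\delta>0$. The simplest gap, $\sin k_x$, is repulsive whenever $\sin k_F>\pi/4$, which includes $n=1.2$.

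We now turn to strong coupling, $\epsilon=t/|U|\ll1$. Let $b_i=c_{i\downarrow}c_{i\uparrow}$ and $\eta_i=b_i^\dagger b_i$. The pairs have a nearest-neighbor repulsion $V$, a hopping $J$ and, at $\delta=0$, a plaquette ring exchange $K$:

$$
V=\frac{2(1+\delta^2)t^2}{|U|},\qquad J=\frac{2\delta t^2}{|U|},\qquad K=\frac{20t^4}{|U|^3}. \tag{4}
$$

Whenever $K$ dominates $J$, the repulsion dominates both. Pairs then cannot occupy adjacent sites, and this obstructs the ring exchange.

To measure the effect, consider the density difference $d=(n_i-n_{i+\hat x})/2$, where $n_i=n_{i\uparrow}+n_{i\downarrow}$. Let $G_\Omega$ project onto excitation energies at most $\Omega$, and define the spectral weight $W(\Omega)=\langle d\,G_\Omega\,d\rangle\le1$.

**Result A.** *There are absolute constants $C,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, every ground state of (1) satisfies*

$$
W(\Omega)\ \ge\ 1-3|n-1|-C\left(\epsilon+\delta+\sqrt{\gamma/\Omega}\right),\qquad \gamma=J+\epsilon K, \tag{5}
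$$

*for all $\Omega>0$, $\delta$, $n$ and $L$.*

Take $\epsilon\to0$ with $J/K\to0$, for example at $\delta=0$. Then $\gamma/K\to0$. In imaginary time, $\langle d(\tau)d\rangle\ge e^{-\Omega\tau}W(\Omega)$, and the choice $\Omega=\sqrt{\gamma K}$ gives

$$
\liminf_{\epsilon\to0}\ \liminf_{L\to\infty}\ \langle d(\tau)d\rangle\ \ge\ 1-3|n-1|\qquad\text{for every fixed }K\tau . \tag{6}
$$

For $2/3<n<4/3$ the density difference between neighboring sites therefore never relaxes under the limiting dynamics. It does relax in a uniform fluid, or in a macroscopic mixture of uniform fluids. At $n=1.2$ the elastic weight is at least $0.4$.

**Result B.** *Fix $\delta>0$ and two sites $i,j$. For any sequence of ground states with $\epsilon\to0$, at arbitrary fillings and sizes, every limit point of $\langle b_i^\dagger b_j\rangle$ is real and nonnegative.*

The limiting pair correlator thus cannot oscillate in sign, and the pair momentum distribution is largest at zero momentum. On a fixed finite lattice this follows from the Perron–Frobenius theorem. Result B allows the thermodynamic limit to be taken first.

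Both results are proved in the Appendix. The mechanism behind Result A is combinatorial, and we derive it here.

A ring exchange takes two pairs at $i$ and $i+w$, with $w=(\pm1,\pm1)$, to the other two corners of their plaquette. Put $w^\perp=(w_x,-w_y)$. Each of the sites $i\pm w^\perp$ is adjacent to one of those corners. So if either site is occupied, an exchange of $i$ along $\pm w$ creates adjacent pairs, and we call it blocked. Consider the following two clusters, in any orientation, where only the occupied sites are specified:

```
                    . . ● . .
    . ● .           . ● . ● .
    ● . ●           ● . . . ●
    . ● .           . ● . ● .

   diamond          horseshoe
```

Each pair in the diamond has neighbors along both diagonals, so all its exchanges are blocked. In the horseshoe:

- The pairs at $(0,2)$ and $(\pm2,0)$ are blocked for the same reason.
- The pairs at $(\pm1,1)$ could exchange only with those three, and are therefore blocked.
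- The pair at $(1,-1)$ could exchange only with $(2,0)$, which is blocked, or with a pair at $(0,-2)$, which would be blocked by $(-1,-1)$. The mirror argument applies to $(-1,-1)$.

Thus no unblocked exchange destroys a cluster. Creating a cluster is the reverse of destroying one. Let $F_i=1$ if site $i$ belongs to a cluster and $F_i=0$ otherwise. We have shown:

(F) *If a ring exchange changes any $F_i$, then before or after the exchange some bond touching the plaquette has pairs at both ends.*

Clusters are unavoidable above density $1/3$. A configuration with $N_p$ pairs, and with $B$ bonds occupied at both ends, obeys

$$
\sum_iF_i\ \ge\ 3N_p-L^2-3B. \tag{7}
$$

To prove this, first let $B=0$. For an empty site $e$, let $z(e)$ be its number of occupied nearest neighbors. Then

$$
\sum_{e}\,[z(e)-2]=4N_p-2(L^2-N_p)=6N_p-2L^2. \tag{8}
$$

Only sites with $z=3$ or $4$ contribute positively. A site with $z=4$ is the center of a diamond.

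Attach each site $e$ with $z=3$ to its unique empty neighbor $e'$. The two neighbors of $e'$ transverse to the bond $ee'$ are adjacent to pairs, so they are empty. Hence $z(e')\le1$, and there are two cases:

- If $z(e')=1$, then $e$ lies opposite the occupied neighbor of $e'$. It is the only site attached to $e'$, and their contributions to (8) cancel.
- If $z(e')=0$ and $j$ sites are attached, the group contributes $j-2$. This is positive only for $j\ge3$, and the occupied neighbors of any three attached sites form a horseshoe.

Call an empty site heavy if it has $z=4$ or is attached in a group with $j\ge3$. All pairs next to a heavy site have $F=1$. Since $4-2=4/2$ and $j-2\le3j/2$, the sum (8) is at most

$$
\tfrac12\sum_{e\ \rm heavy}z(e)\ \le\ 2\sum_iF_i .
$$

This is (7) for $B=0$. For $B>0$, delete at most $B$ pairs to remove all adjacencies. Every remaining cluster was present originally, which proves (7) in general.

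At pair density $\rho=n/2$ without adjacencies, a density of at least $3\rho-1$ is therefore frozen. At $n=0.8$ this is half of all pairs, and at $n=1.2$ half of all empty sites.

The bound is optimal. In the stripe pattern $x-y\equiv0\pmod 3$, which has $\rho=1/3$, every pair can move. Placing a domain of these stripes beside a checkerboard domain attains $3\rho-1$, up to boundary terms, for every $1/3\le\rho\le1/2$.

Ring exchange with nearest-neighbor exclusion was studied by Chattopadhyay *et al.* [9] as a model of Hilbert-space fragmentation. They identified inert sites, introduced the diagonal "wires" that make up the stripe pattern, and found pinned correlations in the largest fragments. Filling-induced freezing is also known in dipole-conserving chains [10]. A ground state need not lie in a large fragment, so we require the bound (7), which holds for every configuration.

These results have definite limits. Equation (6) does not distinguish a periodic frozen pattern from a glassy one or from a solid coexisting with a fluid. At finite $U$, Eq. (5) allows relaxation on the slow scale $\gamma$ and does not prove long-range order. We have not evaluated $C$ or $\epsilon_0$, so we do not decide the intermediate-coupling disagreement between Refs. [3] and [5–7]. For $2/3<n<4/3$, however, a Cooper-pair Bose metal can survive as $|U|\to\infty$ only in a narrow wedge, where $\delta\to0$ while $J/K$ stays bounded away from zero.

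## Appendix

### Triplet eigenvalues at strong anisotropy

At $\delta=0$ the mediating fermions form chains with energy $E=-2t\cos k$. Their retarded Green function at distance $m\ge0$ is $\mathcal G_m=-ie^{ikm}/(2t\sin k)$. The Fourier coefficients of $\chi(q_x)$ are

$$
\chi_m=\frac1\pi\,\mathrm{Im}\int_{-\infty}^{\mu}\mathcal G_m(E+i0)^2\,dE .
$$

This is the lattice analog of the one-dimensional RKKY range function [11]. The band-edge pole cancels in the difference

$$
\mathcal G_{m-1}^2-\mathcal G_m^2=\frac{i\,e^{i(2m-1)k}}{2t^2\sin k},
$$

which is integrable in $E$ and real below the band. With $dE=2t\sin k\,dk$,

$$
\chi_{m-1}-\chi_m=\frac{\sin(2m-1)k_F}{\pi t\,(2m-1)} .
$$

Since $\chi(q_x)$ is integrable, $\chi_m\to0$. The series $\sum_{j\ge1}\sin[(2j-1)k_F]/(2j-1)$ equals $\pi/4$, so $\chi_m=g_m/\pi t$. Equation (2) is a convolution in $k_x$ with total density of states $1/(2\pi t\sin k_F)$, which gives (3).

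To maximize over $m$, write $g_m$ as the tail of this series and insert

$$
2\sin k_F\,\sin(2j-1)k_F=\cos(2j-2)k_F-\cos2jk_F .
$$

Summation by parts yields

$$
g_m\le\frac{\cos^2mk_F}{(2m+1)\sin k_F}. \tag{9}
$$

At the five tabulated fillings, (9) puts every competing harmonic below the tabulated value, with the following exceptions, which are evaluated from (3):

- $n=1.2$: $g_2=g_3=0.0303$.
- $n=4/3$: $g_1=-0.0806$.
- $n=3/2$: $g_1=0.0783$ and $g_3=-0.0160$.

For example, at $n=1.2$ the bound is below $0.046$ for $m=1,4,6,7,8,9$ and below $0.0501$ for $m\ge10$. Each tabulated maximum is therefore simple and isolated.

It remains to justify the limit $\delta\to0$. For small $\delta$ the $\uparrow$ FS is $k_y=\pm\kappa(k_x)$, with $\kappa=k_F+O(\delta)$ and $\kappa'=O(\delta)$. With $\xi$ the $\downarrow$ energy measured from the Fermi level,

$$
\chi(\mathbf q)=\int\frac{d^2p}{(2\pi)^2}\,\frac{\Theta(-\xi_{\mathbf p}\xi_{\mathbf p+\mathbf q})}{|\xi_{\mathbf p}|+|\xi_{\mathbf p+\mathbf q}|}.
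$$

At fixed $p_y$, both energies have simple zeros in $p_x$, with slopes bounded away from zero. Consider two zeros at a small distance $a$:

- If their slopes have the same sign, the integrand is $O(1/a)$ on an interval of length $a$, and they contribute $O(1)$.
- If their slopes have opposite signs, they contribute $O(1+|\ln a|)$, with $a=|q_x\pm[\kappa(p_y)+\kappa(p_y+q_y)]|$ modulo $2\pi$.

For $\mathbf q=\mathbf k-\mathbf k'$ on the FS, the expression inside the modulus has derivative $-1+O(\delta)$ in $k_x'$. The kernel is therefore bounded in $L^4$, uniformly in $\delta$. It converges pointwise except at $q_x=0,\pm2k_F$, and hence converges in Hilbert–Schmidt norm. The leading eigenvalue and eigenfunction converge with it. A function sufficiently close to $\sin mk_x$ in $L^2$ changes sign at least $2m$ times.

### Strong-coupling expansion

Set $|U|=1$. Below, $C$ denotes constants independent of all parameters. Let $s_i=(n_{i\uparrow}-n_{i\downarrow})^2$ mark singly occupied sites. Up to a multiple of $N$,

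$$
H=H_0+\epsilon T,\qquad H_0=\tfrac12\sum_is_i .
$$

That multiple plays no role: all trial states below have mean filling $n$, and all observables conserve $N$.

We use the standard local Schrieffer–Wolff transformation [12,13]. At order $j$, split the transformed Hamiltonian into parts $X_m$ with $[H_0,X_m]=mX_m$, and remove those with $m\ne0$ by $S_j=\sum_{m\neq0}X_m/m$. With $S=\sum_{j\le4}\epsilon^jS_j$,

$$
\tilde H=e^SHe^{-S}=H_0+\sum_{j=1}^4\epsilon^jH_j+R. \tag{10}
$$

Each term $h$ of $H_j$ consists of $j$ hops on a connected set of bonds and commutes with $H_0$.

An $l$-fold nested commutator with $S$ has at most $C^l\,l!$ terms touching a given site, and the exponential series supplies a factor $1/l!$. The remainder therefore converges geometrically for small $\epsilon$. In particular, $|\langle R\rangle|\le C\epsilon^5L^2$ in any state. For a fixed bounded local operator $A$, we have $\|[R,A]\|=O(\epsilon^5)$ and $\|e^SAe^{-S}-A\|=O(\epsilon)$.

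Let $P_h$ project onto states with no singly occupied site in the support of $h$. It commutes with $h$. The block $P_hhP_h$ vanishes unless every site is an endpoint of an even number of hops. This eliminates $j=1$ and $j=3$. On paired states, the second-order term is

$$
H_2=(1+\delta^2)(2B-4N_p)-2\delta\sum_{\langle ij\rangle}(b_i^\dagger b_j+\text{h.c.}). \tag{11}
$$

At fourth order the hops cover one bond, two adjacent bonds, or a plaquette. For $\delta=0$, the number of $\uparrow$ fermions in each column and of $\downarrow$ fermions in each row is conserved. On these supports, the only change of a paired configuration that preserves all row and column sums is the ring exchange. Hence $H_4$ on paired states consists of diagonal terms, the ring exchange, and terms of size $O(\delta)$.

Of the 24 orderings of the four hops in a ring exchange, 16 have intermediate energies $(1,1,1)$ and 8 have $(1,2,1)$. This gives the coefficient $16+4=20$ in (4).

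From now on, expectation values refer to the transformed ground state. We first show that

$$
\bar s\equiv\langle s_i\rangle\le C\epsilon^5. \tag{12}
$$

Apply at every site the channel with Kraus operators $1-s_i$, $c_{i\sigma}s_i/\sqrt2$ and $c^\dagger_{i\sigma}s_i/\sqrt2$. It turns a singly occupied site into an empty or a doubly occupied one with equal probability. The resulting state $\omega$ is fully paired, translation invariant and has filling $n$.

The channel lowers $\langle H_0\rangle$ by $\bar s/2$ per site. It leaves the contribution of each block $P_hhP_h$ unchanged, so it changes $\langle h\rangle$ by at most $2\|h\|\langle1-P_h\rangle\le C\bar s$. The variational principle gives

$$
0\le-\bar s/2+C\epsilon\bar s+C\epsilon^5,
$$

which implies (12) for small $\epsilon$.

### Low-energy spectral weight

We prove Result A in three steps.

*Adjacent pairs are rare.* Put $\bar B=\langle B\rangle/L^2$, and note that $\langle\eta_i\rangle=(n-\bar s)/2$. By (10)–(12), the ground-state energy per site is at least

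$$
\epsilon^2(1+\delta^2)(2\bar B-2n)-C(\delta\epsilon^2+\epsilon^4).
$$

Compare it with the mixture of the pair checkerboard and the vacuum, with weights $n$ and $1-n$. The energy per site of this mixture is at most $-2n\epsilon^2(1+\delta^2)+C\epsilon^4$. Therefore

$$
\bar B\le C(\delta+\epsilon^2). \tag{13}
$$

*Clusters are slow.* Let $A=F_i-F_{i+\hat x}$, a bounded local function of the $\eta_j$. With $E_0$ the ground-state energy,

$$
M\equiv\langle A(\tilde H-E_0)A\rangle=\tfrac12\langle[A,[\tilde H,A]]\rangle .
$$

Diagonal terms do not contribute. The blocks of the terms $h$ containing singly occupied sites contribute $O(\epsilon\bar s)$. The $\delta$-dependent paired terms contribute $O(\delta\epsilon^2)$, and $R$ contributes $O(\epsilon^5)$.

There remains a bounded number of ring exchanges. For one of them, let $\epsilon^4X$ be its double commutator with $A$. Let $Q$ project onto configurations with a doubly paired bond touching its plaquette, so that $\langle Q\rangle\le12\bar B$. Property (F) states that $(1-Q)X(1-Q)=0$. The Cauchy–Schwarz inequality then gives $|\langle X\rangle|\le2\|X\|\langle Q\rangle^{1/2}$.

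Using (13) and $2\epsilon^4\sqrt\delta\le\epsilon^6+\delta\epsilon^2$, we obtain

$$
M\le C(\epsilon^5+\delta\epsilon^2)\le C\gamma. \tag{14}
$$

*The density overlaps with the clusters.* Suppose neither $i$ nor $i+\hat x$ is singly occupied, and they do not both hold pairs. Then $2Ad-A^2=F_i+F_{i+\hat x}$. Averaging (7) over the state gives

$$
\langle2Ad-A^2\rangle\ge3n-2-C(\bar s+\bar B). \tag{15}
$$

We finish with a finite-frequency version of Mazur's argument [14]. From $\langle(d-A)G_\Omega(d-A)\rangle\ge0$, $G_\Omega\le1$ and $\|d\|\le1$,

$$
\langle dG_\Omega d\rangle\ge\langle2Ad-A^2\rangle-2\langle A(1-G_\Omega)A\rangle^{1/2}.
$$

The last expectation value is at most $M/\Omega$. Undoing the transformation changes $d$ by $O(\epsilon)$. Inserting (12)–(15) proves (5) for $n\le1$, and particle-hole symmetry gives $n>1$.

### Positivity of pair correlations

We prove Result B. Fix $\delta>0$. It suffices to treat the paired state $\omega$ constructed above, since its local expectation values differ from the physical ones by $O(\epsilon)$. By (10) and (12), $\omega$ minimizes $H_2$ among paired states of filling $n$, up to $C\epsilon^2$ per site.

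Let $p(\eta)$ be the diagonal of $\omega$. Positivity allows us to write

$$
\omega(\eta,\eta')=\sqrt{p(\eta)p(\eta')}\,(u_\eta,u_{\eta'})
$$

with unit vectors $u_\eta$. Let $\pi$ swap the occupations of two sites. Then $\mathrm{Tr}\,\omega\pi=\Phi_\pi(p)-D_\pi$, where

$$
\Phi_\pi(p)=\sum_\eta\sqrt{p(\eta)p(\pi\eta)},\qquad D_\pi=\tfrac12\sum_\eta\sqrt{p(\eta)p(\pi\eta)}\,\|u_\eta-u_{\pi\eta}\|^2 .
$$

Up to diagonal terms, $H_2$ is $-2\delta$ times the sum of all nearest-neighbor swaps. Comparison with the trial vector $\sqrt p$ therefore shows two things. First, $D_\pi\le C\epsilon^2/\delta$ on every bond. Second, $\sqrt p$ itself minimizes $H_2$ up to $C\epsilon^2$ per site.

Next we show that a nearest-neighbor swap rarely leads to a much less probable configuration. For $0<\theta\le1/16$, let $w(\theta)$ be the $p$-probability that $p(\pi\eta)<\theta^2p(\eta)$.

Replace $p$ by $(1-\theta)p+\theta\,p\circ\pi$. With $x=p(\eta)$ and $y=p(\pi\eta)$, this turns $xy$ into $xy+\theta(1-\theta)(x-y)^2$. No term of $\Phi_\pi$ decreases, and a term with $y<\theta^2x$ increases by at least $\sqrt\theta\,x/2$. So $\Phi_\pi$ increases by at least $\sqrt\theta\,w(\theta)/2$.

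Apply this replacement independently on all bonds of a dimer covering parallel to $\pi$. Each $\Phi_{\pi'}$ lies in $[0,1]$, is concave in $p$, and is invariant under swaps that commute with $\pi'$. Consequently:

- Every bond of the covering keeps the gain just found.
- Any other bond touches at most two bonds of the covering and loses at most $2\theta$.
- The diagonal energy changes by $O(\theta)$ per site, and the filling is unchanged.

Since $\sqrt p$ nearly minimizes the energy,

$$
w(\theta)\le\frac{C(\theta+\epsilon^2)}{\delta\sqrt\theta}. \tag{16}
$$

For any set $E$ of configurations and any $a>0$, the definitions give

$$
p(\pi E)\le w(\theta)+\frac{p(E)}{\theta^{2}},\qquad p\big(\|u_\eta-u_{\pi\eta}\|>a\big)\le w(\theta)+\frac{2D_\pi}{\theta a^2}.
$$

Let $\epsilon\to0$ and then $\theta\to0$. By (16), nearest-neighbor swaps map sets of vanishing probability to sets of vanishing probability, and $\|u_\eta-u_{\pi\eta}\|\to0$ in probability.

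The swap $\pi_{ij}$ of two fixed sites is a finite product of nearest-neighbor swaps. By the triangle inequality, the same convergence holds for it. The Cauchy–Schwarz inequality finally gives

$$
\Big|\mathrm{Tr}\,\omega\, b_i^\dagger b_j-\sum_{\eta:\ \eta_i=0,\ \eta_j=1}\sqrt{p(\eta)p(\pi_{ij}\eta)}\Big|\le\Big(\sum_\eta p(\eta)\,\|u_\eta-u_{\pi_{ij}\eta}\|^2\Big)^{1/2}\to0 .
$$

The sum on the left is nonnegative, which proves Result B.
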